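\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref,palatino}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cvect}{\chi_{\mathrm{vect}}}

\title{Short proofs of spectral lower bounds for the orthogonal and projective ranks of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let the adjacency matrix of a graph have $n^+$ positive and $n^-$ negative eigenvalues. Wocjan and Elphick showed that the orthogonal rank $\xi$ is at least $1+\max(n^+/n^-,\,n^-/n^+)$. We prove this in one paragraph, using only the spectral theorem and a count of dimensions. The same paragraph gives the bound for the projective rank $\xi_f$, and hence for the fractional chromatic number $\chi_f$, as they conjectured.

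We also obtain their three eigenvalue bounds for $\xi$ by substituting three diagonal matrices into one elementary inequality.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m\ge1$ edges. Its adjacency matrix $A=(a_{vw})$ has eigenvalues $\mu_1\ge\dots\ge\mu_n$, of which $n^+$ are positive, $n^0$ are zero and $n^-$ are negative. Since $A\ne0$ and $\tr A=0$, both $n^+$ and $n^-$ are positive. With $D$ the diagonal matrix of degrees, we write $\theta_1$ for the largest eigenvalue of $L=D-A$, and $\delta_1$ and $\delta_n$ for the largest and smallest eigenvalues of $Q=D+A$.

The all-ones vector is $\one$, and $M\succeq0$ means that $M$ is positive semidefinite. Inner products are conjugate-linear in the first argument, and matrices carry the inner product $\tr(X^\dagger Y)$.

\begin{dfn}[Orthogonal rank $\xi(G)$ and projective rank $\xi_f(G)$]
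A $d/r$-representation of $G$ assigns to each vertex $v$ an $r$-dimensional subspace $S_v\subseteq\C^d$, where $r\ge1$, so that $S_v\perp S_w$ whenever $vw\in E$. The least $d$ for which there is a $d/1$-representation is $\xi(G)$. The infimum of $d/r$ over all representations is $\xi_f(G)$.
\end{dfn}

The projective rank is due to Man\v{c}inska and Roberson \cite{mr16}. Hogben \emph{et al} \cite{hogben17} discuss its equivalent descriptions by subspaces, by projectors and as a limit.

\begin{dfn}[Vectorial chromatic number $\cvect(G)$, \cite{pt15}]
A vectorial $c$-coloring of $G$ consists of a unit vector $y$ and vectors $x_{v,i}$ ($v\in V$, $1\le i\le c$) in a Hilbert space, such that all the inner products $\langle x_{v,i},x_{w,j}\rangle$ are nonnegative and
\begin{equation}\label{eq:vect}
\sum_{i=1}^c x_{v,i}=y\quad(v\in V),\qquad
x_{v,i}\perp x_{v,j}\quad(i\ne j),\qquad
x_{v,i}\perp x_{w,i}\quad(vw\in E).
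\end{equation}
The least such $c$ is $\cvect(G)$. It is at least $2$ because $G$ has an edge.
\end{dfn}

\section{Graph parameters and their lower bounds}

The parameters in this paper are related by
\[
\xi_f(G)\le\xi(G),\qquad \xi_f(G)\le\chi_f(G),\qquad \cvect(G)\le\xi(G).
\]
The first inequality holds by definition. For the second, a coloring that gives each vertex $r$ out of $d$ colors is a $d/r$-representation by coordinate subspaces. The third follows from results of Cubitt \emph{et al} \cite{cubitt14} and Paulsen \emph{et al} \cite{paulsen16}, and we verify it directly in Section~\ref{sec:vect}.

Elphick and Wocjan \cite{ew17} proved that $1+\max(n^+/n^-,n^-/n^+)$ is a lower bound for the chromatic number, and conjectured the same for $\chi_f$. Wocjan and Elphick \cite{we19} then established the bound for $\xi$. By a separate argument they showed that
\begin{equation}\label{eq:weak}
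1+\max\left(\frac{n^+}{n^-+n^0},\frac{n^-}{n^++n^0}\right)\le\xi_f(G),
\end{equation}
and they conjectured that $n^0$ can be deleted. Guo and Spiro \cite{gs22} list the conjecture for $\chi_f$ as open, and we know of no earlier proof of either conjecture. Theorem~\ref{thm:inertial} contains both inertial theorems of \cite{we19} and both conjectures. Theorem~\ref{thm:spectral} is the remaining theorem of \cite{we19}.

\begin{thm}[Inertial lower bound for orthogonal and projective rank]\label{thm:inertial}
Every $d/r$-representation of $G$ satisfies $r(n^++n^-)\le d\min(n^+,n^-)$. Consequently
\[
1+\max\left(\frac{n^+}{n^-},\frac{n^-}{n^+}\right)\le\xi_f(G)\le\min\bigl(\xi(G),\chi_f(G)\bigr).
\]
\end{thm}

\begin{thm}[Eigenvalue lower bounds for vectorial chromatic number]\label{thm:spectral}
We have
\[
1+\max\left(\frac{\mu_1}{|\mu_n|},\ \frac{2m}{2m-n\delta_n},\ \frac{\mu_1}{\mu_1-\delta_1+\theta_1}\right)\le\cvect(G)\le\xi(G).
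\]
\end{thm}

For the chromatic number, the three bounds in Theorem~\ref{thm:spectral} go back to Hoffman \cite{hoffman70}, de Lima \emph{et al} \cite{lima11} and Kolotilina \cite{kolotilina11} respectively.

\begin{rem}[Weights]\label{rem:weights}
The proofs apply without change when $A$ is any nonzero Hermitian matrix with $a_{vw}=0$ for $vw\notin E$, and $D$ is any real diagonal matrix. The middle fraction in Theorem~\ref{thm:spectral} then reads $\one^\dagger A\one/(\tr D-n\delta_n)$.
\end{rem}

\begin{rem}[Earlier proofs of the inertial bounds]
The proof for $\xi$ in \cite{we19} rotates the representation into general position in order to write $-A$ as a sum of $\xi-1$ matrices $D_i^\dagger AD_i$. It then splits $A$ into two semidefinite parts, compresses to a spectral subspace, and applies three rank inequalities. The proof of \eqref{eq:weak} uses tensor products and a further rank lemma.

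The argument closest to ours is in \cite{we18}, where Wocjan and Elphick, extending an argument of Godsil, note that a representation gives a totally isotropic subspace for $A\otimes I_d$. This observation is the vanishing of the trace in \eqref{eq:trace} below. Their dimension count loses the term $n^0$. Our additional step is to keep only those vertices that index a basis of the row space of $A$.
\end{rem}

\section{Proof of the inertial lower bound on $\xi(G)$ and $\xi_f(G)$}

\begin{proof}[Proof of Theorem~\ref{thm:inertial}]
Write $A=\sum_i\mu_if_if_i^\dagger$ with $f_1,\dots,f_n$ orthonormal. Choose a set $T$ of $\rank A=n^++n^-$ vertices whose rows in $A$ are linearly independent. Consider the $d\times n$ matrices $Z$ whose column $z_v$ lies in $S_v$ for $v\in T$ and is zero for $v\notin T$. They form a vector space of dimension $r(n^++n^-)$. Since $z_v\perp z_w$ whenever $a_{vw}\ne0$, each of them satisfies
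\begin{equation}\label{eq:trace}
\sum_i\mu_i\|Zf_i\|^2=\tr(ZAZ^\dagger)=\sum_{v,w}a_{vw}\,z_w^\dagger z_v=0.
\end{equation}
Suppose that $Zf_i=0$ whenever $\mu_i<0$. By \eqref{eq:trace}, also $Zf_i=0$ whenever $\mu_i>0$, and therefore $ZA=0$. So each row of $Z$ is a linear relation among the rows of $A$ indexed by $T$, which forces $Z=0$. Thus the linear map $Z\mapsto(Zf_i)_{\mu_i<0}\in\C^{dn^-}$ is injective, and
\[
r(n^++n^-)\le dn^-.
\]
Replacing $A$ by $-A$ gives $r(n^++n^-)\le dn^+$.
\end{proof}

\section{Proof of the eigenvalue lower bounds on $\xi(G)$}

Fix a vectorial $c$-coloring of $G$, so that $c\ge2$.

\begin{lem}\label{lem:diag}
If $F$ is a real diagonal matrix with $F+A\succeq0$, then
\[
g^\dagger Ag\le(c-1)\,g^\dagger Fg\qquad\text{for all }g\in\C^n.
\]
\end{lem}

\begin{proof}
Put $u_v=(cx_{v,1}-y,\dots,cx_{v,c}-y)$. By \eqref{eq:vect},
\[
\langle u_v,u_w\rangle=c^2\sum_i\langle x_{v,i},x_{w,i}\rangle-c=
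\begin{cases}c(c-1)&\text{if }v=w,\\ -c&\text{if }vw\in E.\end{cases}
\]
Apply $F+A\succeq0$ to each coordinate of the vectors $g_vu_v$, in an orthonormal basis, and add. This gives
\[
0\le\sum_{v,w}(F+A)_{vw}\,\overline{g_v}g_w\langle u_v,u_w\rangle=c(c-1)\,g^\dagger Fg-c\,g^\dagger Ag.\qedhere
\]
\end{proof}

We claim no novelty for this lemma. The $u_v$, once normalized, are a strict vector coloring in the sense of Karger \emph{et al} \cite{karger98}, and the inequality is weak duality for the theta function of Lov\'asz \cite{lovasz79}. Wocjan, Elphick and Anekstein \cite{wea18} make the same computation for the Lima bound, and the use of diagonal shifts goes back to Nikiforov \cite{nikiforov07}. Our point is that the lemma yields each of the three bounds by one substitution. This avoids the projectors and twirling of \cite{we19}. It also avoids the majorization and the auxiliary eigenvalue lemma by which \cite{wea18} reaches the Kolotilina bound.

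\subsection{Proof of the Lima bound in Theorem~\ref{thm:spectral}}

\begin{proof}
Take $F=D-\delta_nI$, so that $F+A=Q-\delta_nI\succeq0$. With $g=\one$, Lemma~\ref{lem:diag} gives
\[
\one^\dagger A\one\le(c-1)(\tr D-n\delta_n).
\]
The last factor is the trace of a nonzero positive semidefinite matrix, so it is positive. For the unweighted matrices, $\one^\dagger A\one=\tr D=2m$.
\end{proof}

\subsection{Proof of the Hoffman and Kolotilina bounds in Theorem~\ref{thm:spectral}}

\begin{proof}
Take $F=\theta_1I-D$, so that $F+A=\theta_1I-L\succeq0$. Let $g$ be a unit eigenvector of $Q$ for $\delta_1$, and put $a=g^\dagger Ag\le\mu_1$. Then $g^\dagger Dg=\delta_1-a$, and Lemma~\ref{lem:diag} gives $a\le(c-1)(a-\delta_1+\theta_1)$. Adding $\mu_1-a\le(c-1)(\mu_1-a)$ yields
\[
0<\mu_1\le(c-1)(\mu_1-\delta_1+\theta_1),
\]
which is the Kolotilina bound. For the Hoffman bound, take $F=|\mu_n|I$ and $g=f_1$ to get $\mu_1\le(c-1)|\mu_n|$.
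\end{proof}

\subsection{Proof that $\cvect(G)\le\xi(G)$}\label{sec:vect}

This known inequality is the last part of Theorem~\ref{thm:spectral}. The construction below is in the spirit of \cite{cubitt14}.

\begin{proof}
Let $d=\xi(G)\ge2$, let the unit vectors $x_v\in\C^d$ span the lines of a $d/1$-representation, and let $e_1,\dots,e_d$ be the standard basis of $\C^d$. Define
\[
x_{v,i}=\frac1d\ \oplus\ \frac{1}{\sqrt{d-1}}\Bigl(x_vx_v^\dagger-\frac1dI\Bigr)\otimes\Bigl(e_i-\frac1d\one\Bigr).
\]
Then $\sum_ix_{v,i}=1\oplus0$ is a unit vector that does not depend on $v$. With $t_{vw}=|x_v^\dagger x_w|^2$,
\[
\langle x_{v,i},x_{w,j}\rangle=\frac1{d^2}+\frac{(t_{vw}-1/d)(e_i^\dagger e_j-1/d)}{d-1}=
\begin{cases}\dfrac{t_{vw}}{d}&\text{if }i=j,\\[2ex] \dfrac{1-t_{vw}}{d(d-1)}&\text{if }i\ne j.\end{cases}
\]
Since $0\le t_{vw}\le1$, $t_{vv}=1$, and $t_{vw}=0$ for $vw\in E$, this is a vectorial $d$-coloring.
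\end{proof}

\section{Implications for the projective rank}

\begin{itemize}
\item The three \emph{eigenvalue bounds} hold for $\xi_f$ by the same proof. Given a $d/r$-representation, let $P_v$ be the orthogonal projector onto $S_v$, and put $c=d/r\ge2$ and $u_v=cP_v-I$. Then $\langle u_v,u_v\rangle=d(c-1)$, and $\langle u_v,u_w\rangle=-d$ for $vw\in E$. Hence Lemma~\ref{lem:diag} and its three consequences hold for this $c$.

\item For \emph{singular graphs}, Theorem~\ref{thm:inertial} can be exact when \eqref{eq:weak} is not. Replace each vertex of the cycle $C_{2k+1}$ by $t$ non-adjacent copies. This leaves $\{n^+,n^-\}=\{k,k+1\}$ and $\chi_f=2+1/k$ unchanged. Theorem~\ref{thm:inertial} therefore gives $\xi_f=2+1/k$ for every $t$, while the left side of \eqref{eq:weak} tends to $1$ as $t\to\infty$.

\item The \emph{Clebsch graph} shows that $\xi_f$ cannot be replaced by $\cvect$ in Theorem~\ref{thm:inertial}, a possibility left open in \cite{we19}. Its spectrum is $(5^1,1^{10},(-3)^5)$, so its inertial bound is $16/5$. Szegedy's theta function of its complement is $\vartheta^+(\overline G)=8/3$ (see \cite{we18}), and $\cvect(G)=\lceil\vartheta^+(\overline G)\rceil$ for every graph \cite[Corollary 16]{cubitt14}. Thus $\cvect=3<16/5$.
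\end{itemize}

\section{Conclusion}

The inertial bound for the orthogonal rank expresses the injectivity of one linear map. The proof treats subspaces in the same way as lines, and singular graphs in the same way as non-singular ones. It therefore gives
\[
\rank A\le\xi_f(G)\,\min(n^+,n^-)
\]
for every graph and every Hermitian weighting of its edges. The three eigenvalue bounds need only Lemma~\ref{lem:diag}.

\end{document}
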